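\documentclass[11pt,a4paper]{article}

\usepackage[left=30mm,right=30mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{\mathcal F}

\begin{document}

{\Large \bfseries A short proof of the Fossas--Parlier flip theorem}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
Fossas and Parlier showed that two triangulations of an infinite type surface are related by finitely many simultaneous flips exactly when the arcs of each cross the other a uniformly bounded number of times. We give a short, self-contained proof, which repeats a single surgery on decompositions of the surface into polygons. It also lowers their bound on the number of flips from exponential to cubic.
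\vspace{0.5cm}

\section{Introduction}\label{sec:intro}

Any two triangulations of a finite type surface are related by a sequence of flips. When a surface $\Sigma$ is made of infinitely many triangles, it is natural to allow infinitely many flips at once, as long as they occur in non-overlapping quadrilaterals. The resulting flip graph $\FF(\Sigma)$ was introduced by Fossas and Parlier, who described its connected components.

\begin{theorem}[Fossas--Parlier \cite{FP}]\label{thm:A}
Two triangulations $S$ and $T$ of an infinite type surface $\Sigma$ are joined by a path in $\FF(\Sigma)$ if and only if, for some $K\geq 0$,
\begin{equation}\label{eq:K}
i(\alpha,T)\leq K \ \text{ for all } \alpha\in S
\qquad\text{and}\qquad
i(\beta,S)\leq K \ \text{ for all } \beta\in T.
\end{equation}
\end{theorem}

The theorem has since appeared in work on automorphisms of flip graphs \cite{BarNatanEtAl} and on quasisymmetric maps \cite{PS}. The only earlier proof we know of is the original one, which builds the path from three ingredients. The arcs of $S$ are split into sparse families using Brooks' coloring theorem. The triangulation $T$ is then combed along one family after another, by means of a projection adapted from the finite type theory \cite{Mosher,DP}. Finally, each projection is turned into flips using the fact that intersection number bounds flip distance on finite type surfaces \cite{DP}.

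The proof given here needs none of the three. Its basic move is the surgery of Hatcher \cite{Hatcher}, which also underlies the combing of Mosher \cite{Mosher}: the first arc met by an arc of $S$ is cut in two, and both halves are slid to the vertex. What is new is the way the move is used. We apply it to \emph{all} eligible arcs at once, and we do not ask for the result to be a triangulation. The surgeries never overlap, so there is nothing to color, and each round at most doubles the size of the complementary polygons. A weighted count of crossings shows that the process stops after $K^2$ rounds. Flips are then only needed inside polygons, where it suffices to flip to a fan.

The argument also estimates the distance $d$ in $\FF(\Sigma)$. For comparison, the upper bound in \cite{FP} is $2K^2\cdot 3^K-K^2$.

\begin{corollary}\label{cor:B}
If $K$ is the smallest constant for which \eqref{eq:K} holds, then
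$$
\log_2(K+1)\leq d(S,T)\leq 6K^3.
$$
\end{corollary}

{\bf Organization.}

Section \ref{sec:setup} contains the definitions and two elementary facts about flips, one of which is the easy direction of Theorem \ref{thm:A}. The other direction is proved in Section \ref{sec:mainproof}. Section \ref{sec:distance} is only needed for Corollary \ref{cor:B}.

\section{Setup and preliminary results}\label{sec:setup}

The setting is that of \cite{FP}. The surface $\Sigma$ is connected and orientable, and comes from pasting countably many triangles along pairs of sides and deleting the set $P$ of vertices. \emph{Arcs} are non-trivial simple paths with endpoints in $P$, up to isotopy. A \emph{multiarc} is a set of pairwise disjoint arcs, and a \emph{triangulation} is a multiarc with vertex set $P$ that cuts $\Sigma$ into triangles. Vertices of infinite valence and self-folded triangles are allowed. We write $i(\alpha,\beta)$ for the intersection number of two arcs, and $i(\alpha,\mu)=\sum_{\beta\in\mu}i(\alpha,\beta)$ for a multiarc $\mu$.

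\begin{definition}
Take any set of quadrilaterals in a triangulation, each made of two distinct adjacent triangles, and no two sharing a triangle. A \emph{flip} switches the diagonals of all of them. The graph $\FF(\Sigma)$ has the triangulations as vertices and the flips as edges.
\end{definition}

As usual, we keep all arcs in minimal position by drawing them as geodesics. Make the triangles that define $\Sigma$ ideal hyperbolic triangles, pasted with zero shear, so that they lift to the Farey tessellation of $\HH^2$. Each arc then has a unique geodesic representative, these representatives realize all intersection numbers, and each triangulation becomes a decomposition into ideal triangles. (Straightening leaves no gaps: the union of the lifted triangles is convex and has all of $\Q\cup\{\infty\}$ as vertices, so it is $\HH^2$.)

\begin{definition}
A \emph{tiling} is a multiarc that cuts $\Sigma$ into ideal polygons with finitely many sides, called \emph{tiles}. It has \emph{size at most $n$} if no tile has more than $n$ sides.
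\end{definition}

We always view a tile as a convex polygon in $\HH^2$, before any of its sides or vertices are identified. Thus each arc of a tiling gives exactly two sides, which may belong to the same tile. Adding non-crossing diagonals to the tiles produces another tiling without increasing the size. In particular, every tiling extends to a triangulation.

The first fact about flips is the classical fan argument (see \cite{STT}), carried out in all tiles at once.

\begin{proposition}\label{prop:fan}
If two triangulations $T$ and $T'$ contain a common tiling of size at most $n$, then $d(T,T')\leq 2(n-3)$.
\end{proposition}

\begin{proof}
Pick a vertex $v$ in each tile $Q$. Unless all the diagonals of $T$ in $Q$ end at $v$, some triangle at $v$ has a diagonal of $Q$ as its opposite side. Switching that diagonal increases the number of diagonals at $v$, and a single flip does this in all such tiles. After at most $n-3$ flips, each tile is triangulated by the fan at its chosen vertex. The same triangulation is reached from $T'$.
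\end{proof}

The second fact is proved in \cite{FP} with a larger constant. The count below appears, for planar point sets, in \cite[Theorem 1]{Shadoks}.

\begin{proposition}\label{prop:easy}
If $d(S,T)=m<\infty$, then \eqref{eq:K} holds with $K=2^m-1$.
\end{proposition}

\begin{proof}
Suppose $U$ and $U'$ differ by a flip. The tiling $U\cap U'$ cuts an arc $\alpha$ into at most $i(\alpha,U)+1$ segments. Each lies in a triangle or a quadrilateral, so it crosses the new diagonals at most once. Hence
$$
i(\alpha,U')+1\leq 2\,\big(i(\alpha,U)+1\big).
$$
For $\alpha\in S$ we have $i(\alpha,S)=0$, so $i(\alpha,T)+1\leq 2^m$. The other bound follows by symmetry.
\end{proof}

\section{The proof of Theorem \ref{thm:A}}\label{sec:mainproof}

Fix a triangulation $S$. We first describe how to move a tiling $\mu$ one step towards $S$.

Call an arc $\beta\in\mu$ \emph{exposed} if some arc of $S$, followed from one of its ends, first crosses $\mu$ at a point of $\beta$. For each exposed $\beta$, choose just one such initial segment $\sigma_\beta$. It lies in a tile $Q$, where it runs from a vertex $v$ to a side which is a copy of $\beta$. As $\sigma_\beta$ meets this side transversally, $v$ is not one of its endpoints. So $v$ and the side span a triangle $\Delta_\beta\subset Q$ (see Figure \ref{fig:surgery}). We call this side the \emph{base} of $\Delta_\beta$. The other two sides $\beta'$ and $\beta''$ are its \emph{legs}, and each is a side or a diagonal of $Q$. Now replace every exposed arc by its two legs:
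$$
\mu^+=\{\beta\in\mu : \beta \text{ is not exposed}\}\ \cup\ \{\beta',\beta'' : \beta\in\mu \text{ is exposed}\}.
$$
An exposed arc may itself be a leg of another triangle, in which case it still belongs to $\mu^+$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\fill[black!12] (-1,0)--(1,0)--(0,2.2)--cycle;
\draw[thick] (-1,0)--(-1.8,1.3)--(0,2.2)--(1.8,1.3)--(1,0)--(0.7,-1)--(-0.7,-1)--cycle;
\draw[thick] (-1,0)--(1,0);
\draw[dashed] (0,2.2)--(0,0);
\draw[dashed] (-1.08,1.66)--(-0.45,0);
\node[above] at (0,2.2) {$v$};
\node at (0.3,0.55) {$\sigma_\beta$};
\node at (0.45,-0.3) {$\beta$};
\node at (1.1,1.15) {$Q$};
\end{scope}
\draw[->] (2.4,0.6)--(3.4,0.6);
\begin{scope}[xshift=5.8cm]
\fill[black!12] (-1,0)--(1,0)--(0,2.2)--cycle;
\draw[thick] (-1,0)--(-1.8,1.3)--(0,2.2)--(1.8,1.3)--(1,0)--(0.7,-1)--(-0.7,-1)--cycle;
\draw[thick] (-1,0)--(0,2.2)--(1,0);
\node[above] at (0,2.2) {$v$};
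\node at (-0.82,1.1) {$\beta'$};
\node at (0.88,1.1) {$\beta''$};
\node at (0,0.6) {$\Delta_\beta$};
\end{scope}
\end{tikzpicture}
\caption{Replacing $\beta$ by its legs hands $\Delta_\beta$ over to the tile across $\beta$. Segments of $S$ are dashed.}
\label{fig:surgery}
\end{figure}

\begin{lemma}\label{lem:triangles}
The triangles $\Delta_\beta$ have pairwise disjoint interiors. Moreover, for every exposed $\beta$ and every $\alpha\in S$,
\begin{equation}\label{eq:legs}
i(\alpha,\beta')+i(\alpha,\beta'')\leq i(\alpha,\beta)
\qquad\text{and}\qquad
i(\beta',S)+i(\beta'',S)\leq i(\beta,S)-1.
\end{equation}
\end{lemma}

\begin{proof}
Both claims come from one observation: \emph{a segment of $S$ that runs across the interior of $\Delta_\beta$ has an end in the interior of the base.} This is clear for $\sigma_\beta$. Any other segment is disjoint from $\sigma_\beta$, so it lies in one of the two halves into which $\sigma_\beta$ cuts $\Delta_\beta$. That half is bounded by $\sigma_\beta$, one leg and part of the base. Being geodesic, the segment cannot have both ends on the leg (ideal endpoints included), and the observation follows.

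Consequently, following an arc of $S$ into $\Delta_\beta$ from a crossing with a leg leads to a crossing of the same arc with the base. This assignment is injective and misses the endpoint of $\sigma_\beta$, which gives \eqref{eq:legs}.

Now let $\gamma\neq\beta$ be exposed, with $\Delta_\gamma$ in the same tile $Q$ as $\Delta_\beta$. The segment $\sigma_\gamma$ runs across $Q$ without meeting the base of $\Delta_\beta$, so by the observation it avoids the interior of $\Delta_\beta$. It therefore lies in a polygon cut off from $Q$ by a leg of $\Delta_\beta$. This polygon is convex and contains both the starting vertex of $\sigma_\gamma$ and the side of $Q$ on which $\sigma_\gamma$ ends. Hence it contains $\Delta_\gamma$.
\end{proof}

\begin{lemma}\label{lem:tiling}
If $\mu$ is a tiling of size at most $n$, then $\mu\cup\mu^+$ is a tiling, and $\mu^+$ is a tiling of size at most $2n$.
\end{lemma}

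\begin{proof}
By Lemma \ref{lem:triangles} no two legs cross. So $\mu\cup\mu^+$ is a tiling of size at most $n$, and each $\Delta_\beta$ is one of its tiles. To obtain $\mu^+$ from it, we erase the exposed arcs that are not legs.

Let $\beta$ be such an arc. On one side of it lies $\Delta_\beta$, whose legs are not erased. The tile on the other side is none of the triangles $\Delta_\gamma$, because $\beta$ is not a leg and only one of its two copies is a base. Thus each tile of $\mu^+$ consists of one tile of $\mu\cup\mu^+$ with at most one triangle $\Delta_\beta$ attached, by its base, to each side. This is an ideal polygon with at most $2n$ sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
One direction is Proposition \ref{prop:easy}. For the other, assume \eqref{eq:K}, where we may take $K$ to be a positive integer. Set $\mu_0=T$ and $\mu_{k+1}=\mu_k^+$. By the two lemmas, $\mu_k$ is a tiling of size at most $3\cdot 2^k$ whose arcs each cross $S$ at most $K$ times. For $\alpha\in S$, let
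$$
w_k(\alpha)=\sum_{\beta\in\mu_k} i(\alpha,\beta)\, i(\beta,S).
$$
By \eqref{eq:K} we have $w_0(\alpha)\leq K^2$. By \eqref{eq:legs}, the two legs of an exposed arc $\beta\in\mu_k$ together contribute at most $i(\alpha,\beta)\,(i(\beta,S)-1)$ to $w_{k+1}(\alpha)$. Therefore
$$
w_{k+1}(\alpha)\leq w_k(\alpha)-\sum_{\beta\in\mu_k \text{ exposed}} i(\alpha,\beta).
$$
If $w_k(\alpha)>0$, then $\alpha$ crosses $\mu_k$. It does so at most $w_k(\alpha)$ times, and the first arc it crosses is exposed by definition. So the integer $w_k(\alpha)$ drops at each step until it is zero, and then stays zero. For $N=K^2$ it follows that no arc of $S$ crosses $\mu_N$. As $S$ is a triangulation, this means that $\mu_N\subset S$.

For $0\leq k<N$, extend the tiling $\mu_k\cup\mu_{k+1}$ to a triangulation $T_k$, and put $T_N=S$. Then $T_0=T$, and for $1\leq k\leq N$ both $T_{k-1}$ and $T_k$ contain $\mu_k$. By Proposition \ref{prop:fan} they are joined by a path in $\FF(\Sigma)$, and hence so are $T$ and $S$.
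\end{proof}

\section{Distances in $\FF(\Sigma)$}\label{sec:distance}

The estimate $3\cdot 2^k$ is enough for the theorem, but the tiles in fact stay much smaller.

\begin{proof}[Proof of Corollary \ref{cor:B}]
The lower bound is Proposition \ref{prop:easy}. If $K=0$ then $S=T$, so let $K\geq1$ and keep the notation of the previous proof. Give each arc the \emph{length} $\ell(\beta)=i(\beta,S)+1$, and let the \emph{perimeter} of a tile be the sum of the lengths of its sides. All arcs of all the $\mu_k$ have length at most $K+1$, and \eqref{eq:legs} gives
\begin{equation}\label{eq:length}
\ell(\beta')+\ell(\beta'')\leq \ell(\beta).
\end{equation}

We claim that every tile of $\mu_k$ has perimeter at most $3K+3$. The bound holds for any triangular tile, and so for $k=0$. Assume it for $\mu_k$, and let $R$ be a non-triangular tile of $\mu_k\cup\mu_{k+1}$, contained in the tile $Q$ of $\mu_k$. A side of $R$ that is not a side of $Q$ is a leg of some $\Delta_\beta\subset Q$. It cuts off from $R$ a portion of the boundary of $Q$ which includes the base of $\Delta_\beta$, and which is thus longer than the leg. Different sides of $R$ cut off non-overlapping portions, so the perimeter of $R$ is at most that of $Q$.

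All tiles of $\mu_k\cup\mu_{k+1}$ therefore satisfy the bound. As seen in Lemma \ref{lem:tiling}, the tiles of $\mu_{k+1}$ are obtained from them by attaching triangles $\Delta_\beta$ along their bases. By \eqref{eq:length} this does not increase perimeters, which proves the claim.

Every side has length at least $1$, so $\mu_k$ has size at most $3K+3$. Proposition \ref{prop:fan} now gives $d(T_{k-1},T_k)\leq 6K$, and summing over $1\leq k\leq K^2$ yields $d(S,T)\leq 6K^3$.
\end{proof}

\end{document}
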